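\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\partial}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title[Force-free fields between two plates]{Force-free fields between two plates:\\ finite-dimensional reduction and non-uniqueness}
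\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider force-free magnetic fields in a slab, with every field line tied to both bounding plates. We ask whether such a field is determined by its flux through the plates and by the braiding of its lines, and we prove that it is not.

The proof rests on a reduction of the equilibrium equations. Near any smooth equilibrium that is uniform outside a compact set, we construct a finite-dimensional family of fields with the same flux and braiding. The critical points of the energy on this family are exact force-free fields of class $C^\infty$. It follows that a threshold of ideal instability is always a point of bifurcation to other smooth equilibria.

We apply this to straight flux tubes. Every force-free tube with compactly supported twist, nonzero on its axis, has a critical length at which uniqueness breaks down. In the horizontally infinite slab we obtain a continuum of smooth force-free fields with the same flux and braiding, and these can be taken arbitrarily close to a uniform field.
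\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A perfectly conducting plasma carries its magnetic field with it. Suppose that the field lines end on rigid conducting walls. A motion of the plasma that leaves the walls fixed cannot change the flux through them, the pairs of points joined by field lines, or the way in which the lines wind around each other. These data sort magnetic fields into classes. When the gas pressure is negligible, the equilibria in a class are the critical points of the magnetic energy on it, and they solve the \emph{force-free} equations
\begin{equation}\label{eq:ff}
(\curl B)\times B=0,\qquad \dv B=0 .
\end{equation}

A useful comparison is with paths between two given points of a Riemannian manifold. The critical points of the energy are the geodesics. A short geodesic is locally unique, but other geodesics with the same endpoints branch off from it near the first conjugate point. For a field between two horizontal plates, the height plays the part of time and the footpoints play the part of the endpoints.

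It is not obvious that the comparison can be trusted. The second variation of the magnetic energy controls the divergence of a displacement and its derivative along the field, but not its full gradient. The equilibrium problem within a class is therefore not elliptic, and its solutions may be singular. For a \emph{periodic} cylinder, the analysis of \cite{RDR} finds that the equilibrium adjacent to a kink-unstable one does carry a current sheet.

Two questions thus arise for fields tied to plates, the setting of Parker's model of the solar corona \cite{Parker}. The first is whether every class contains a smooth equilibrium. This is the \emph{existence} problem, surveyed in \cite{PH}. The second is whether a class can contain more than one. This is the \emph{uniqueness} problem. If uniqueness held, an unstable equilibrium would have no other smooth equilibrium to relax to. Ng and Bhattacharjee asserted uniqueness in an approximate model and proposed, on this basis, that instability leads to current sheets \cite{NB}. For the exact equations, Aly proved uniqueness in the class of a uniform field \cite{Aly}.

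\medskip

In this paper we answer the uniqueness problem for \eqref{eq:ff} in the negative.

We describe a field by its lines and by its values along them. In these variables the equations become a smooth map between Banach spaces, with no loss of derivatives. We solve them in two steps. First we prescribe finitely many averages of the displacement, at the price of as many Lagrange multipliers (Section \ref{sec:constrained}). Finitely many suffice because the indefinite part of the second variation is compact (Section \ref{sec:hessian}). Then we show that the multipliers are the gradient of the energy with respect to the prescribed averages, and that the field is smooth when they vanish (Section \ref{sec:critical}). What remains is a question about critical points of a function of finitely many variables.

Straight flux tubes serve as a running example in Sections \ref{sec:tube-setup}, \ref{sec:tube-threshold} and \ref{sec:tube-nonunique}.

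\subsection*{Summary of results}

Let $\Sigma$ be the Euclidean plane or a flat two-torus, and let $\Omega_L\doteq\Sigma\times[0,L]$, with vertical coordinate $z$. A \emph{line-tied field} is a smooth divergence-free field with $B_z>0$ which, in the planar case, decays to the vertical unit vector $e_z$. Its energy is $W(B)\doteq\frac12\int|B-e_z|^2$. Two line-tied fields are \emph{equivalent} if one is carried to the other by a deformation of $\Omega_L$ that fixes the plates pointwise. They then have the same normal component on the plates and the same footpoint map. Precise formulations are in Definitions \ref{def:linetied} and \ref{def:equiv}. Stability refers to the sign of the second variation (Definition \ref{def:stability}).

\begin{maintheorem}[Reduction and bifurcation]\label{thm:reduction}
Let $(B_t)_{t\in I}$ be a family of force-free fields satisfying Assumption \ref{ass:family}, and let $k\geq1$. There exist $N\geq1$, $\rho>0$ and fields $B_{t,y}$ of class $C^k$, indexed by $t\in I$ and $y\in\R^N$ with $|y|\leq\rho$, with the following properties. One has $B_{t,y}=B_t$ if and only if $y=0$, the difference $B_{t,y}-B_t$ tends to zero in $C^k$ as $y\to0$, uniformly in $t$, and $w_t(y)\doteq W(B_{t,y})$ is smooth in $(t,y)$. Moreover:
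\begin{enumerate}[label=(\roman*)]
\item\label{it:critical} if $y$ is a critical point of $w_t$, then $B_{t,y}$ is a smooth force-free line-tied field equivalent to $B_t$;
\item\label{it:hessian} the origin is a critical point of $w_t$, and the Hessian there is positive definite if $B_t$ is stable and has a negative eigenvalue if $B_t$ is unstable;
\item\label{it:bifurcation} suppose that $t_*$ is an interior point of $I$, and that $B_t$ is stable for $t<t_*$ and unstable for $t>t_*$. For $\varepsilon>0$, consider the set of $t$ such that $B_t$ is equivalent to a force-free line-tied field $B'$ with $0<\|B'-B_t\|_{C^k}<\varepsilon$. This set contains either $t_*$ or a nonempty open interval with endpoint $t_*$.
\end{enumerate}
\end{maintheorem}

For the application, let $\omega=\omega(r)$ be a smooth radial function supported in a disc of radius $R$ embedded in $\Sigma$. In cylindrical coordinates, the \emph{flux tube with twist $\omega$} is
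\begin{equation}\label{eq:tube}
B\doteq\frac{e_z+r\omega\,e_\theta}{\sqrt{1+r^2\omega^2}}\,
\exp\int_r^{R}\frac{u\,\omega(u)^2}{1+u^2\omega(u)^2}\,du ,
\end{equation}
extended by $e_z$ outside the disc. It is force-free, and its footpoint map on $\Omega_L$ rotates the circle of radius $r$ by the angle $L\omega(r)$.

\begin{maintheorem}[Non-uniqueness for flux tubes]\label{thm:tubes}
Let $B$ be a flux tube with $\omega(0)\neq0$. There is $L_*\in(0,\infty)$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{it:threshold} On $\Omega_L$, the tube is stable for $L<L_*$ and unstable for $L>L_*$.
\item\label{it:nonunique} Let $k\geq1$ and $\varepsilon>0$. Either for $L=L_*$, or for all $L$ in a nonempty open interval with endpoint $L_*$, there is a smooth force-free line-tied field $B'$ on $\Omega_L$ that is equivalent to $B$ and satisfies
\[
0<\|B'-B\|_{C^k}<\varepsilon .
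\]
\item\label{it:continuum} If $\Sigma=\R^2$, then $B'$ can be taken non-axisymmetric. Its rotations about the axis form a continuum of distinct force-free fields, all equivalent to $B$.
\end{enumerate}
\end{maintheorem}

\begin{remark}[Nearly uniform fields]
When $\omega$ is multiplied by a small constant, the tube \eqref{eq:tube} tends to $e_z$ in every $C^k$ norm. So no bound on $\|B-e_z\|_{C^k}$ that is independent of $L$ can restore uniqueness.
\end{remark}

\begin{remark}[Scope]
We do not determine on which side of $L_*$ the new equilibria lie, whether they are stable, or how far they continue. In particular the existence problem is not decided here. The flux of \eqref{eq:tube} through the plates can be made arbitrarily close to a constant, but it is not exactly constant.
\end{remark}

Section \ref{sec:prelim} collects the elliptic theory that we need, and Section \ref{sec:setup} introduces field-line coordinates. The second variation is studied in Section \ref{sec:hessian}. The proofs of both theorems are completed in Section \ref{sec:reduction}, with the help of an elementary lemma from Appendix \ref{app:critical}.

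\subsection*{Literature comparison}

The boundary value problem of Grad and Rubin \cite{GR} prescribes the current on each field line and leaves the footpoint map free. It is solvable for small currents \cite{Bineau}. Two solutions of that problem need not be equivalent, so multiplicity results for it do not bear on our question. We borrow from \cite{GR} the use of the current per field line as a variable.

The second variation is that of the energy principle \cite{BFKK}. Its evaluation on helical displacements of a cylinder is due to Newcomb \cite{Newcomb}, and the test field in Lemma \ref{lem:kink} is the classical internal kink, as in \cite{RDR}. The stabilizing effect of the plates and the resulting threshold were studied by Raadu \cite{Raadu} and by Hood and Priest \cite{HP}. We claim no novelty for Theorem \ref{thm:tubes}\ref{it:threshold}, and prove it because we need this precise form.

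Beyond the threshold, asymptotic and numerical studies have indicated that line-tying replaces current sheets by layers of finite width; see \cite{LS} and the discussion in \cite{PH}. To our knowledge, the existence of two distinct, equivalent, smooth line-tied solutions of \eqref{eq:ff} had not been proved.

The closest rigorous results concern the long-wavelength approximation known as reduced magnetohydrodynamics, which is the model used in \cite{NB}. Its equilibria solve the two-dimensional Euler equations with $z$ as time \cite{vB}, and the footpoint map is the flow map. Misio{\l}ek found conjugate points for these equations on the torus \cite{M96}. The exponential map is Fredholm \cite{EMP}, and it fails to be injective near a conjugate point \cite{M15}. Read in this way, those results already conflict with uniqueness in the reduced model, at least in Sobolev classes. They do not apply to \eqref{eq:ff}, where $z$ is not an evolution variable and the horizontal motion is compressible.

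Three further ideas are taken from earlier work. Lemma \ref{lem:compact} is a counterpart of the compactness underlying \cite{EMP}. The removal of derivative loss by Lagrangian variables, and the proof of smoothness by relabelling, follow Ebin and Marsden \cite{EM}. The alternative in Theorem \ref{thm:reduction}\ref{it:bifurcation} is of the type established by Rabinowitz for potential operators \cite{Rab}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces}

Let $M\doteq\Sigma\times[0,1]$, with coordinates $(a,\tau)=(a^1,a^2,\tau)$. We write $da\doteq da^1\wedge da^2$ and orient $M$ by $da\wedge d\tau$. We denote by $d_a$ the exterior derivative in the variables $a$, and by $\iota_\tau$ the contraction with $\pp_\tau$. A 1-form is \emph{horizontal} if $\iota_\tau$ annihilates it. Sobolev norms, $\Delta$ and $\dv$ on $M$ refer to the flat metric, and $H^\infty\doteq\bigcap_jH^j$.

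Throughout, $s\geq4$ is an integer. Thus $H^{s-1}(M)$ is an algebra, and $H^s(M)$ embeds in $C^{s-2}(M)$.

\begin{definition}[Spaces of unknowns and of residuals]\label{def:spaces}
We use the following Banach spaces, with their natural norms:
\begin{align*}
\cA&\doteq\{A\in H^s(M,\R^2)\ :\ \pp_\tau A\in H^s,\ A|_{\pp M}=0\},\\
\cG&\doteq\{g\in H^{s-1}(M)\ :\ \pp_\tau g\in H^{s-1},\ g|_{\pp M}\in H^{s-1/2}(\pp M)\},\\
\cZ&\doteq\{\text{closed 2-forms on $M$ of class }H^{s-1}\}.
\end{align*}
An element of $\cA$ is read either as a horizontal displacement or as a horizontal 1-form.
\end{definition}

\subsection{Two decompositions}

We use three standard facts about the flat slab.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} For $g\in H^{s-1}$ there is $u\in H^{s+1}$ with $\Delta u=g$ and $u|_{\pp M}=0$.
\item\label{E2} For $j\geq2$, the map $u\mapsto((\Delta-1)u,\pp_\tau u|_{\pp M})$ is an isomorphism from $H^j(M)$ onto $H^{j-2}(M)\times H^{j-3/2}(\pp M)$.
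\item\label{E3} If $h\in H^1$ is a 1-form with $dh,\dv h\in H^{s-1}$ and $\iota_\tau h|_{\pp M}=0$, then $h\in H^s$.
\end{enumerate}
The first two follow by Fourier transform in $a$. For the third, apply the identity $\|\nabla h\|^2_{L^2}=\|dh\|^2_{L^2}+\|\dv h\|^2_{L^2}$ to horizontal difference quotients, and recover the $\tau$-derivatives from $dh$ and $\dv h$.

\begin{lemma}\label{lem:decomp}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item\label{it:dec1} For every $g\in\cG$ there is $A_0\in\cA$ such that $g\,da+dA_0\in H^s$.
\item\label{it:dec2} Every $\Theta\in\cZ$ can be written as $\Theta=dh+\gamma_0\,da$, with $h\in H^s(M)$ a 1-form and $\gamma_0\in H^{s-1}(\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{it:dec1}, let $u$ be given by \ref{E1}. On $\pp M$ we have $\Delta_au=0$, hence $\pp_\tau^2u=g$. The function $\pp_\tau u\in H^s$ therefore has Laplacian $\pp_\tau g\in H^{s-1}$ and Neumann data in $H^{s-1/2}$. By \ref{E2}, it belongs to $H^{s+1}$. It follows that $A_0\doteq\pp_2u\,da^1-\pp_1u\,da^2$ lies in $\cA$, and that
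\[
g\,da+dA_0=\pp_\tau^2u\,da+d\tau\wedge\pp_\tau A_0\in H^s .
\]

For \ref{it:dec2}, let $h_0\in H^{s-1}$ be the horizontal 1-form with $\pp_\tau h_0=\iota_\tau\Theta$ and $\int_0^1h_0\,d\tau=0$. The form $\Theta-dh_0$ is closed and annihilated by $\iota_\tau$, so it equals $\gamma_0\,da$ with $\gamma_0$ independent of $\tau$. Averaging in $\tau$ gives $\gamma_0=\int_0^1\Theta_{12}\,d\tau\in H^{s-1}(\Sigma)$. Hence $dh_0\in H^{s-1}$. Now solve $(\Delta-1)\varphi=\dv h_0$ with $\pp_\tau\varphi|_{\pp M}=0$, so that $\varphi\in H^s$. The form $h\doteq h_0-d\varphi$ satisfies $dh=dh_0$, $\dv h=-\varphi$ and $\iota_\tau h|_{\pp M}=0$. By \ref{E3}, it is of class $H^s$.
\end{proof}

\section{Geometric setup for line-tied fields}\label{sec:setup}

\subsection{Fields and their equivalence}

\begin{definition}[Line-tied field]\label{def:linetied}
A \emph{line-tied field} on $\Omega_L$ is a vector field $B$ with $B-e_z\in H^\infty(\Omega_L)$, $\dv B=0$ and $\inf B_z>0$. Each of its lines runs from the lower plate to the upper one. The resulting diffeomorphism of $\Sigma$ is the \emph{footpoint map}.
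\end{definition}

\begin{definition}[Equivalence]\label{def:equiv}
Two line-tied fields $B,B'$ on $\Omega_L$ are \emph{equivalent} if
\[
\Psi^*(\iota_{B'}\vol)=\iota_B\vol
\]
for a smooth diffeomorphism $\Psi$ of $\Omega_L$ that is isotopic to the identity through diffeomorphisms fixing $\pp\Omega_L$ pointwise.
\end{definition}

Such a $\Psi$ maps lines of $B$ to lines of $B'$ without moving their ends, so the footpoint maps agree. Restricting the identity to the plates shows that $B'_z=B_z$ there.

\begin{assumption}[Background family]\label{ass:family}
$I$ is a compact interval and $L_t>0$ is a smooth function of $t\in I$. For each $t$, $B_t$ is a force-free line-tied field on $\Omega_{L_t}$. It depends smoothly on $t$ and equals $e_z$ outside $K\times[0,L_t]$, where $K\subset\Sigma$ is a fixed compact set.
\end{assumption}

\subsection{Field-line coordinates}

Define a diffeomorphism
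\[
\Phi_t\colon M\to\Omega_{L_t},\qquad \Phi_t(a,\tau)=(X_t(a,\tau),L_t\tau),
\]
by requiring that $\tau\mapsto\Phi_t(a,\tau)$ be the line of $B_t$ issuing from $(a,0)$. Set
\[
b_t\doteq B_t\circ\Phi_t,\qquad \beta_t\doteq\Phi_t^*(\iota_{B_t}\vol),\qquad \sigma_t\doteq b_t\cdot d\Phi_t .
\]
Thus $\sigma_t$ is the pullback of the 1-form dual to $B_t$, and $d\sigma_t$ is the pullback of $\iota_{\curl B_t}\vol$. Both $\beta_t$ and $d\sigma_t$ are closed. Both are annihilated by $\iota_\tau$, the second because $B_t$ is force-free. Hence
\begin{equation}\label{eq:background}
\beta_t=m_t(a)\,da,\qquad d\sigma_t=\alpha_t(a)\,\beta_t ,
\end{equation}
where $m_t>0$ is the vertical component of $B_t$ on the lower plate. The second equation says that $\curl B_t=\alpha_tB_t$. For $a\notin K$ we have $X_t=a$, $b_t=e_z$, $m_t=1$ and $\alpha_t=0$.

We write $*$ for the Hodge star of the pullback of the Euclidean metric to $M$, and we drop the index $t$ when it is fixed.

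\begin{definition}[Potential of a displacement]\label{def:potential}
Let $\Phi=(X,L\tau)$ be a diffeomorphism from $M$ to $\Omega_L$, and let $U\colon M\to\R^2$ be a displacement. We associate with $U$ the horizontal vector field and the horizontal 1-form
\[
\zeta\doteq(\pp_aX)^{-1}U,\qquad A\doteq-\iota_\zeta\beta ,
\]
and call $A$ the \emph{potential} of $U$.
\end{definition}

In vector notation, the potential of a displacement $\xi$ is $\xi\times B$. For $\Phi=\Phi_t$, the map $U\mapsto A$ is multiplication by a smooth invertible matrix, which is constant for $a\notin K$. It is therefore an automorphism of $\cA$.

For any 1-form $\eta$, contracting the identity $d\eta\wedge\beta=0$ with $\zeta$ gives $d\eta\wedge A=\iota_\zeta d\eta\wedge\beta$. If $\eta$ and $A$ are of class $H^1$ and $A|_{\pp M}=0$, we obtain
\begin{equation}\label{eq:parts}
\int_M\eta\wedge dA=\int_Md\eta\wedge A=-\int_Mm\,(\iota_\tau d\eta)(\zeta)\,da\wedge d\tau .
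\end{equation}

\subsection{Flux tubes: general setup}\label{sec:tube-setup}

For a field $B_\theta(r)e_\theta+B_z(r)e_z$, Equation \eqref{eq:ff} reduces to $\frac12(|B|^2)'+B_\theta^2/r=0$. With $B_\theta=r\omega B_z$ this becomes $(\log|B|)'=-r\omega^2/(1+r^2\omega^2)$, which \eqref{eq:tube} satisfies. The equation $\curl B=\alpha B$ then reads
\begin{equation}\label{eq:tubeODE}
B_z'=-\alpha B_\theta,\qquad B_\theta'=\alpha B_z-B_\theta/r .
\end{equation}
The functions $B_z$, $B_\theta/r$ and $\alpha$ are smooth and even in $r$.

The restrictions of one tube to the slabs $\Omega_t$, for $t$ in a compact subinterval of $(0,\infty)$, satisfy Assumption \ref{ass:family} with $L_t=t$. The point $X_t(a,\tau)$ is obtained by rotating $a$ through the angle $t\tau\omega(|a|)$.

\section{The second variation of the energy}\label{sec:hessian}

\subsection{Stability and compactness}

\begin{definition}[Second variation, stability]\label{def:stability}
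Let $B$ be a member of the background family. Let $\cV$ be the completion, in the norm $\|\curl A\|_{L^2}$, of the space of smooth vector fields $A$ that satisfy $A\cdot B=0$ and have compact support in the interior of $\Omega_L$. The \emph{second variation} is the bilinear form
\[
\cH(A,A')\doteq\int_{\Omega_L}(\curl A-\alpha A)\cdot\curl A' ,\qquad A,A'\in\cV .
\]
We call $B$ \emph{stable} if $\cH(A,A)>0$ for all nonzero $A\in\cV$, and \emph{unstable} if $\cH(A,A)<0$ for some $A\in\cV$.
\end{definition}

In field-line coordinates, the condition $A\cdot B=0$ says that $A$ is a horizontal 1-form, and then $dA=d_aA+d\tau\wedge\pp_\tau A$. The Poincar\'e inequality in $\tau$ and horizontal mollification identify $\cV$ with the fixed Hilbert space
\[
\cV=\{A\text{ horizontal}\ :\ A,\ \pp_\tau A,\ d_aA\in L^2(M),\ A|_{\pp M}=0\},\qquad\|A\|_{\cV}\doteq\|dA\|_{L^2}.
\]
On this space
\[
\cH_t(A,A')=\int_M(*dA-\alpha_tA)\wedge dA' .
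\]
The form is symmetric, as one sees by integrating by parts, because the product $d\alpha\wedge A\wedge A'$ of three horizontal 1-forms vanishes. There is $c_0>0$, independent of $t$, with $\int_M*dA\wedge dA\geq c_0\|A\|_\cV^2$.

The norm of $\cV$ does not control the horizontal divergence of $A$, and the inclusion of $\cV$ in $L^2_{\mathrm{loc}}$ is not compact. The term containing $\alpha$ is nevertheless compact. To see this, write
\[
A=d_a\chi+\widetilde A,\qquad \chi\doteq-(1-\Delta_a)^{-1}(\pp_1A_1+\pp_2A_2),
\]
and let $|A|_K$ be the norm of $(\chi,\widetilde A)$ in $L^2(K\times[0,1])$.

\begin{lemma}[Compactness]\label{lem:compact}
The map $A\mapsto(\chi,\widetilde A)$ is bounded from $\cV$ to $H^1(M)$ and commutes with horizontal translations. Moreover, uniformly in $t$,
\begin{equation}\label{eq:compact}
\Big|\int_M\alpha_tA\wedge dA\Big|\leq C\,|A|_K\,\|A\|_\cV .
\end{equation}
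\end{lemma}

\begin{proof}
Let $n$ be the Fourier variable dual to $a$. The transforms of $\chi$ and $\widetilde A$ are
\[
\frac{-i\,n\cdot\widehat A}{1+|n|^2}\qquad\text{and}\qquad\frac{\widehat A+|n|^2\widehat A-n(n\cdot\widehat A)}{1+|n|^2}.
\]
The vector $|n|^2\widehat A-n(n\cdot\widehat A)$ has length $|n|\,|n\wedge\widehat A|$. This gives the first assertion.

Next, $A\wedge dA=A\wedge d\tau\wedge\pp_\tau A$. Up to sign, the integral in \eqref{eq:compact} is therefore
\[
\int_0^1\!\!\int_\Sigma\alpha\big(\widetilde A\wedge\pp_\tau A+d_a\chi\wedge\pp_\tau\widetilde A+d_a\chi\wedge d_a\pp_\tau\chi\big)\,d\tau .
\]
We integrate the second term by parts in $\tau$, using that $\chi$ vanishes on $\pp M$ and that $\alpha$ does not depend on $\tau$. We integrate the third by parts in $a$. The result is
\[
\int_0^1\!\!\int_\Sigma\big(\alpha\,\widetilde A\wedge\pp_\tau A-\alpha\,d_a\pp_\tau\chi\wedge\widetilde A-\chi\,d\alpha\wedge d_a\pp_\tau\chi\big)\,d\tau .
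\]
Since $\alpha$ is supported in $K$ and $\|d_a\pp_\tau\chi\|_{L^2}\leq\|\pp_\tau A\|_{L^2}$, each term obeys \eqref{eq:compact}.
\end{proof}

Fix a linearly independent sequence $E_1,E_2,\dots$ of smooth $\R^2$-valued functions with compact support in the interior of $M$, whose span is dense in $L^2(M,\R^2)$. Set
\[
\ell_i(U)\doteq\int_MU\cdot E_i\,da\wedge d\tau .
\]
If $A$ is the potential of $U$ with respect to $\Phi_t$, we also denote this number by $\ell_i(A)$.

\begin{lemma}[Coercivity in finite codimension]\label{lem:coercive}
There is $N\geq1$ such that, for all $t\in I$ and all $A\in\cV$ with $\ell_1(A)=\dots=\ell_N(A)=0$,
\[
\cH_t(A,A)\geq\tfrac12c_0\|A\|_\cV^2 .
\]
\end{lemma}

\begin{proof}
Otherwise there is, for every $N$, a counterexample $(t_N,A_N)$ with $\|A_N\|_\cV=1$. The corresponding displacements are bounded in $L^2$ and orthogonal to $E_1,\dots,E_N$, so they converge weakly to zero. Pass to a subsequence along which $t_N$ converges. The matrices relating displacements to potentials then converge uniformly, so $A_N\rightharpoonup0$ in $L^2$, and hence in $\cV$. By Lemma \ref{lem:compact} and Rellich's theorem, $|A_N|_K\to0$. Then \eqref{eq:compact} gives $\liminf\cH_{t_N}(A_N,A_N)\geq c_0$, a contradiction.
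\end{proof}

We fix this $N$ and write $\ell\doteq(\ell_1,\dots,\ell_N)$. The map $\ell\colon\cV\to\R^N$ is onto.

\subsection{Regularity for the linearized equation}

\begin{proposition}\label{prop:regularity}
Let $h$ be a 1-form of class $H^s$, and suppose that $A\in\cV$ satisfies
\begin{equation}\label{eq:weak}
\cH(A,A')=\int_Mh\wedge dA'\qquad\forall A'\in\cV .
\end{equation}
Then $dA\in H^s$, $A\in\cA$, and $\iota_\tau d(*dA-\alpha A-h)=0$.
\end{proposition}

\begin{proof}
The last equation is \eqref{eq:weak} read in the sense of distributions, by \eqref{eq:parts}. We treat horizontal and vertical derivatives in turn.

Suppose first only that $h$ and $\pp_ah$ are in $L^2$. Let $D$ be a horizontal difference quotient. The coefficients of $\cH$ have bounded derivatives, so $DA$ satisfies \eqref{eq:weak} with a right-hand side whose $L^2$ norm is at most $C(\|\pp_ah\|_{L^2}+\|A\|_\cV)$. By the first assertion of Lemma \ref{lem:compact}, we also have $|DA|_K\leq C\|A\|_\cV$. Testing with $DA$ and using \eqref{eq:compact} gives
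\[
c_0\|DA\|_\cV^2\leq C\big(\|\pp_ah\|_{L^2}+\|A\|_\cV\big)\|DA\|_\cV .
\]
Hence $\pp_aA\in\cV$.

Now let $j<s$, and suppose that all horizontal derivatives of $A$ of order at most $j$ lie in $\cV$. A derivative $\pp_a^jA$ of order $j$ satisfies \eqref{eq:weak} with right-hand side
\[
\pp_a^jh-[\pp_a^j,*]\,dA+[\pp_a^j,\alpha]A .
\]
This form and its first horizontal derivatives are in $L^2$, so the previous step applies. By induction, all horizontal derivatives of $A$ of order at most $s$ lie in $\cV$.

Finally, put $q\doteq*dA$. For $i=1,2$, the distributional equation gives
\[
\pp_\tau q_i=\pp_iq_\tau+\alpha\,(*q)_{\tau i}+(dh)_{\tau i}.
\]
In the equation $d*q=0$, the coefficient of $\pp_\tau q_\tau$ is bounded away from zero, so we can solve for $\pp_\tau q_\tau$ as well. Thus $\pp_\tau q$ is a linear combination of $\pp_aq$, $q$ and $dh$, with smooth coefficients all of whose derivatives are bounded. Induction on the number of $\tau$-derivatives gives $q\in H^s$. Then $\pp_\tau A=\iota_\tau dA\in H^s$, and integration in $\tau$ gives $A\in\cA$.
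\end{proof}

\subsection{Flux tubes: the kink threshold}\label{sec:tube-threshold}

In this subsection $B$ is a flux tube with $\omega(0)\neq0$. We use vector notation, with components in the frame $(e_r,e_\theta,e_z)$.

\begin{lemma}[Long tubes are unstable]\label{lem:kink}
The tube is unstable on $\Omega_L$ for all sufficiently large $L$.
\end{lemma}

\begin{proof}
Choose $\kappa$ with $0<\kappa/\omega(0)<1$ and $|\kappa|R\leq1$. Let $r_0<R$ be the smallest radius at which $\omega=\kappa$, and set
\[
F\doteq B_\theta-\kappa rB_z,\qquad G\doteq B_\theta+\kappa rB_z,\qquad D\doteq1+\kappa^2r^2 .
\]
Then $F(0)=F(r_0)=0$. On $(0,r_0)$ the functions $F$ and $G$ have the same sign, $0<|F|<|G|$, and $D\leq2$.

Let $\xi(r)$ be smooth, equal to $1$ near $0$ and equal to $0$ for $r\geq r_0$. Define $\psi\doteq\xi F$ and $p\doteq(\alpha\psi+\kappa r\psi')/D$, and consider the complex field
\[
A\doteq\big(i[rp+(r\xi B_z)'],\ -\xi B_z,\ \xi B_\theta\big)\,e^{i(\theta-\kappa z)} .
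\]
Clearly $A\cdot B=0$. Near the axis, the horizontal part of $A$ is
\[
i\big[B_z(e_r+ie_\theta)+r(p+B_z')e_r\big]e^{i(\theta-\kappa z)} .
\]
The vector $(e_r+ie_\theta)e^{i\theta}$ is constant, and $p+B_z'$ and $B_\theta$ are smooth and odd in $r$. Hence $A$ is smooth. Direct differentiation gives
\[
\curl A=\big(i\psi/r,\ \kappa rp-\psi',\ p\big)\,e^{i(\theta-\kappa z)},\qquad
\overline A\cdot\curl A=2p\psi+\frac{(r\xi B_z\psi)'}{r}.
\]
Our choice of $p$ yields $(\kappa rp-\psi')^2+p^2-2\alpha p\psi=(\psi'-\alpha\kappa r\psi)^2/D-\alpha^2\psi^2$. After one integration by parts in $r$, the second variation of $\operatorname{Re}A$ per unit height is therefore $\pi e(\xi)$, where
\[
e(\xi)\doteq\int_0^{r_0}\Big[\frac{\psi^2}{r}+\frac rD(\psi'-\alpha\kappa r\psi)^2-r\alpha^2\psi^2+r\alpha'B_z\xi\psi\Big]dr .
\]

Let $\xi$ decrease from $1$ to $0$ on $[r_0-\delta,r_0]$, with $|\xi'|\leq2/\delta$. Since $F(r_0)=0$, the derivative $\psi'$ stays bounded as $\delta\to0$. So $e(\xi)$ tends to the same integral with $\xi=1$ and $\psi=F$. To evaluate it, note that \eqref{eq:tubeODE} implies
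\begin{align*}
F'-\alpha\kappa rF&=\alpha DB_z-G/r,\\
(rB_zF)'&=-2\kappa rB_z^2+\alpha r(DB_z^2-F^2),\\
(FG/D)'&=2\alpha B_\theta B_z-\frac{F^2+G^2}{rD}-\frac{2\kappa^2rFG}{D^2}.
\end{align*}
With these identities the limiting integrand equals
\[
\Big(r\alpha B_zF-\frac{FG}{D}\Big)'+\frac{\kappa^2r\,F(DF-2G)}{D^2}.
\]
The first term integrates to zero, and the second is negative on $(0,r_0)$. We can thus fix $\delta$ so that $e(\xi)<0$.

Finally, multiply $\operatorname{Re}A$ by a cutoff in $z$ that has compact support in $(0,L)$, equals $1$ on $[1,L-1]$, and has derivative bounded independently of $L$. This gives an element of $\cV$ whose second variation is $\pi e(\xi)L+O(1)$.
\end{proof}

\begin{proposition}[Threshold]\label{prop:threshold}
There is $L_*\in(0,\infty)$ such that the tube is stable on $\Omega_L$ for $L<L_*$ and unstable for $L>L_*$.
\end{proposition}

\begin{proof}
Let $L_*$ be the infimum of the lengths for which the tube is unstable. It is finite by Lemma \ref{lem:kink}. Extending test fields by zero shows that the tube is unstable for every $L>L_*$.

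If $A\cdot B=0$, the Lie derivative of the 1-form $A$ along $B/B_z$ is $\iota_{B/B_z}dA$. Integrating along field lines gives $\|A\|_{L^2}\leq CL\|\curl A\|_{L^2}$ for $A\in\cV$ and $L\leq1$. Short tubes are therefore stable, and $L_*>0$.

Let $L<L'<L_*$, so that the second variation is nonnegative on $\Omega_{L'}$. Suppose that it vanishes on a nonzero $A$ belonging to the space $\cV$ of $\Omega_L$. Extend $A$ by zero and translate it upwards by any amount in $[0,L'-L]$. The tube does not depend on $z$, so all these fields lie in the null space of the second variation on $\Omega_{L'}$. They are linearly independent, since their supports begin at different heights. But the null space is finite-dimensional by Lemma \ref{lem:coercive}. Hence the tube is stable on $\Omega_L$.
\end{proof}

\begin{remark}
Theorem \ref{thm:tubes}\ref{it:threshold} is now established.
\end{remark}

\begin{lemma}[Axisymmetric stability]\label{lem:axisym}
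Let $\Sigma=\R^2$. For every $L$ and every nonzero axisymmetric $A\in\cV$, one has $\cH(A,A)>0$.
\end{lemma}

\begin{proof}
Suppose first that $A$ is smooth with compact support. Write $A_\theta=-\xi B_z$ and $A_z=\xi B_\theta$, where $\xi=\xi(r,z)$ is $O(r)$ at the axis. The components of $Q\doteq\curl A$ are
\[
Q_r=-\pp_zA_\theta,\qquad Q_\theta=\pp_zA_r-\pp_rA_z,\qquad Q_z=-\pp_r(rB_z\xi)/r ,
\]
and therefore $rA\cdot Q=2rA_\theta Q_\theta+\pp_r(rA_\theta A_z)-\pp_z(rA_rA_\theta)$. Integrating by parts, we find
\begin{multline*}
\frac{\cH(A,A)}{2\pi}=\iint\big[Q_r^2+(Q_\theta-\alpha A_\theta)^2\big]r\,dr\,dz\\
+\iint\Big[\frac{(\pp_r(rB_z\xi))^2}{r}-r(\alpha^2B_z^2+\alpha'B_\theta B_z)\xi^2\Big]dr\,dz .
\end{multline*}
By \eqref{eq:tubeODE} we have $((rB_z)'/r)'=-B_z/r^2-\alpha'B_\theta-\alpha^2B_z$. Expanding the square and integrating the cross term by parts shows that the second integral equals $\iint B_z^2\big(r(\pp_r\xi)^2+\xi^2/r\big)\,dr\,dz$. Thus
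\[
\cH(A,A)\geq\int_{\Omega_L}\big[Q_r^2+(Q_\theta-\alpha A_\theta)^2\big].
\]
By averaging smooth approximations over rotations, the inequality extends to every axisymmetric $A\in\cV$.

If the right-hand side vanishes, then $\pp_zA_\theta=0$, and so $A_\theta=0$ by the boundary condition. Then $A\cdot B=0$ gives $A_z=0$, and $Q_\theta=0$ gives $A_r=0$.
\end{proof}

\section{Reduction to finite dimensions}\label{sec:reduction}

We return to a general background family. Given the integer $k$ of Theorem \ref{thm:reduction}, we take $s\doteq\max(4,k+2)$.

\subsection{First step: constrained equilibria}\label{sec:constrained}

The unknown is
\[
Z=(U,v,\gamma,\lambda)\in\cX\doteq\cA\times H^s(M,\R^3)\times H^{s-1}(\Sigma)\times\R^N .
\]
Its components are the displacement of the field lines, the change of the field along them, the change of the current, and the Lagrange multipliers. We set
\[
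X\doteq X_t+U,\qquad \Phi\doteq(X,L_t\tau),\qquad b=(b_\perp,b_z)\doteq b_t+v,\qquad\sigma\doteq b\cdot d\Phi .
\]
When $Z$ is small, $\Phi$ is a $C^{s-2}$ diffeomorphism onto $\Omega_{L_t}$, and the associated field is $B\doteq b\circ\Phi^{-1}$. The forces that maintain the constraints are encoded by the horizontal 1-forms
\[
\mu_i\doteq\int_0^\tau m_t^{-1}E_i\cdot d_aX\,d\tau',\qquad\text{so that}\qquad\iota_\tau d\mu_i=m_t^{-1}E_i\cdot d_aX .
\]

\begin{definition}[Equilibrium map]\label{def:F}
The \emph{equilibrium map} $\cF=(\cF_1,\cF_2,\cF_3,\cF_4)$ is given by
\begin{align*}
\cF_1&\doteq b_z\,\pp_\tau X-L_t\,b_\perp,&
\cF_3&\doteq d\Big(\sigma+\sum_i\lambda_i\mu_i\Big)-(\alpha_tm_t+\gamma)\,da,\\
\cF_2&\doteq b_z\det\pp_aX-m_t,&
\cF_4&\doteq\ell(U).
\end{align*}
For $c\in\R^2$, we write $\cF(t,c,Z)$ for the same expression with $X_t,b_t,m_t,\alpha_t$ evaluated at $a+c$ in place of $a$. The functions $E_i$ are not shifted.
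\end{definition}

The shift $c$ will be needed only for the proof of smoothness, and $c=0$ unless we say otherwise. The first two components express that the flux is transported, because
\begin{equation}\label{eq:flux}
\Phi^*(\iota_B\vol)-\beta_t=\cF_2\,da+d\tau\wedge\big(\cF_1^1\,d_aX^2-\cF_1^2\,d_aX^1\big).
\end{equation}

\begin{lemma}[No loss of derivatives]\label{lem:smoothmap}
$\cF$ is a smooth map from $I\times\R^2\times\cX$ to
\[
\cY\doteq H^s(M,\R^2)\times\cG\times\cZ\times\R^N ,
\]
and $\cF(t,c,0)=0$.
\end{lemma}

\begin{proof}
The value at $Z=0$ vanishes by \eqref{eq:background} and \eqref{eq:flux}. So $\cF$ is a polynomial in $Z$ without constant term. Its coefficients depend smoothly on $(t,c)$ and have bounded derivatives. It is enough to check that each component is controlled in the stated space.

For $\cF_1$ this holds because $v$ and $\pp_\tau U$ are in $H^s$. Both $\cF_2$ and $\pp_\tau\cF_2$ are in $H^{s-1}$, because $\pp_aU$, $\pp_a\pp_\tau U$ and $\pp_\tau v$ are. On $\pp M$ we have $\pp_aU=0$, so the trace of $\cF_2$ is that of $v_z\det\pp_aX_t$, which is in $H^{s-1/2}$. Finally, the forms
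\[
d\sigma=\sum_{j=1}^3db_j\wedge d\Phi^j,\qquad
d\mu_i=d\tau\wedge\iota_\tau d\mu_i+\sum_{j=1}^2\int_0^\tau d_a(m_t^{-1}E_i^j)\wedge d_aX^j\,d\tau'
\]
contain only first derivatives of the unknowns. Hence $\cF_3$ is in $H^{s-1}$, and it is closed.
\end{proof}

We next record how the geometric quantities vary. Consider a variation $(\dot U,\dot v)$ at a point where $\cF_1=\cF_2=0$. Let $\zeta$ and $A$ be associated with $\dot U$ by Definition \ref{def:potential}. The variation of $B$ at a fixed point of space, composed with $\Phi$, is $\dot v-db(\zeta)$. Put $q\doteq(\dot v-db(\zeta))\cdot d\Phi$. The chain rule for pullbacks and Cartan's formula give
\begin{equation}\label{eq:variations}
\big(\Phi^*(\iota_B\vol)\big)^{\displaystyle\cdot}=*q+d\iota_\zeta\beta_t=*q-dA,\qquad
d\dot\sigma=dq+d\iota_\zeta d\sigma .
\end{equation}
At $Z=0$ the second expression equals $d(q-\alpha_tA)$, by \eqref{eq:background}.

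\begin{proposition}[Linearization]\label{prop:iso}
For every $t\in I$, the derivative $D_Z\cF(t,0,0)$ is an isomorphism from $\cX$ onto $\cY$.
\end{proposition}

\begin{proof}
At $Z=0$, the substitution $(\dot U,\dot v)\mapsto(A,q)$ is an automorphism of $\cA\times H^s$. By \eqref{eq:flux} and \eqref{eq:variations}, we must show that the system
\begin{subequations}\label{eq:linear}
\begin{align}
*q-dA&=g\,da+d\tau\wedge f,\label{eq:lin1}\\
d\Big(q-\alpha A+\sum_i\dot\lambda_i\mu_i\Big)-\dot\gamma\,da&=\Theta,\label{eq:lin2}\\
\ell(A)&=\dot y\label{eq:lin3}
\end{align}
\end{subequations}
has exactly one solution $(A,q,\dot\gamma,\dot\lambda)\in\cX$. Here $f$ is any horizontal 1-form of class $H^s$, and $g\in\cG$, $\Theta\in\cZ$ and $\dot y\in\R^N$ are arbitrary.

By Lemma \ref{lem:decomp}\ref{it:dec1}, Equation \eqref{eq:lin1} has a particular solution $(A_0,q_0)\in\cA\times H^s$. Subtracting it changes $\Theta$ and $\dot y$ within their spaces. We may therefore assume that $f=0$ and $g=0$, so that $q=*dA$.

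Write $\Theta=dh+\gamma_0\,da$ as in Lemma \ref{lem:decomp}\ref{it:dec2}. By \eqref{eq:parts} and density, $\int_M\mu_i\wedge dA'=-\ell_i(A')$ for all $A'\in\cV$. Hence \eqref{eq:lin2} implies
\begin{equation}\label{eq:saddle}
\cH(A,A')-\dot\lambda\cdot\ell(A')=\int_Mh\wedge dA'\qquad\forall A'\in\cV .
\end{equation}
The map $\ell$ is onto, and $\cH$ is coercive on its kernel by Lemma \ref{lem:coercive}. By the Lax--Milgram theorem, \eqref{eq:lin3} and \eqref{eq:saddle} have exactly one solution $(A,\dot\lambda)\in\cV\times\R^N$. This proves uniqueness.

For existence, note that at $Z=0$ the forms $\mu_i$ are smooth with compact support in $M$. Proposition \ref{prop:regularity}, applied with $h-\sum_i\dot\lambda_i\mu_i$, gives $A\in\cA$ and $q\doteq*dA\in H^s$. It also shows that the closed form $d(q-\alpha A+\sum_i\dot\lambda_i\mu_i-h)\in H^{s-1}$ is annihilated by $\iota_\tau$. This form therefore equals $(\dot\gamma+\gamma_0)\,da$ for some $\dot\gamma\in H^{s-1}(\Sigma)$, which is \eqref{eq:lin2}.
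\end{proof}

We now apply the implicit function theorem along the compact set $I$. There exist $\rho,\delta>0$ such that, for $t\in I$ and $|c|,|y|\leq2\rho$, the equation
\begin{equation}\label{eq:IFT}
\cF(t,c,Z)=(0,0,0,y)
\end{equation}
has exactly one solution $Z=\Gamma(t,c,y)$ with $\|Z\|_\cX<\delta$. The map $\Gamma$ is smooth and $\Gamma(t,c,0)=0$. We take $\delta$ so small that $\inf b_z>0$ and that the derivative of $U\circ\Phi_t^{-1}$ has norm at most $\frac12$.

\begin{definition}[Constrained equilibria]\label{def:constrained}
For $t\in I$ and $|y|\leq\rho$, let $B_{t,y}$ be the field associated with $\Gamma(t,0,y)$. We denote the last component of $\Gamma(t,0,y)$ by $\lambda(t,y)$.
\end{definition}

Since $H^s$ embeds in $C^k$, the difference $B_{t,y}-B_t$ tends to zero in $C^k$ as $y\to0$, uniformly in $t$. Since $\cF_1=0$, the curve $\tau\mapsto\Phi(a,\tau)$ is the line of $B_{t,y}$ issuing from $(a,0)$. Consequently $B_{t,y}=B_t$ forces $U=0$, and hence $y=0$.

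\subsection{Second step: critical points of the reduced energy}\label{sec:critical}

The reduced energy
\[
w_t(y)=W(B_{t,y})=\frac12\int_M|b-e_z|^2\,\Phi^*\vol
\]
is smooth in $(t,y)$, because the integral is a continuous polynomial in $(U,v)$.

\begin{proposition}[Gradient and Hessian]\label{prop:gradient}
One has $\nabla w_t(y)=\lambda(t,y)$, and
\[
D^2w_t(0)(\dot y,\dot y)=\min\{\cH_t(A,A)\ :\ A\in\cV,\ \ell(A)=\dot y\}.
\]
\end{proposition}

\begin{proof}
Differentiate $\Gamma(t,0,y)$ in a direction $\dot y$. The flux form is constant along the family, so \eqref{eq:variations} gives $*q=dA$. The variation of $\Phi^*\vol$ is $d\iota_\zeta\Phi^*\vol$, and an integration by parts yields
\[
\dot w_t=\int_M(b-e_z)\cdot\big(\dot v-db(\zeta)\big)\,\Phi^*\vol=\int_M(\sigma-L_t\,d\tau)\wedge dA .
\]
Both $\sigma-L_t\,d\tau$ and $A$ are of class $H^{s-1}$, so \eqref{eq:parts} applies. From $\cF_3=0$ we have $\iota_\tau d\sigma=-m_t^{-1}\sum_i\lambda_iE_i\cdot d_aX$. Since $d_aX(\zeta)=\dot U$, we conclude that
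\[
\dot w_t=\sum_i\lambda_i\int_ME_i\cdot\dot U\,da\wedge d\tau=\lambda\cdot\dot y .
\]

At $y=0$, the derivative of $\Gamma$ solves \eqref{eq:linear} with $f=0$, $g=0$ and $\Theta=0$. By \eqref{eq:saddle},
\begin{equation}\label{eq:tangent}
\cH_t(A,A')=\dot\lambda\cdot\ell(A')\quad\forall A'\in\cV,\qquad\ell(A)=\dot y .
\end{equation}
Thus $D^2w_t(0)(\dot y,\dot y)=\dot\lambda\cdot\dot y=\cH_t(A,A)$. Moreover $A$ is $\cH_t$-orthogonal to the kernel of $\ell$, on which $\cH_t$ is positive. So $A$ attains the stated minimum.
\end{proof}

\begin{proposition}[Smoothness]\label{prop:smooth}
If $\lambda(t,y)=0$, then $B_{t,y}$ is a force-free line-tied field, in particular of class $C^\infty$, and it is equivalent to $B_t$.
\end{proposition}

\begin{proof}
Let $Z=(U,v,\gamma,0)=\Gamma(t,0,y)$ and $B=B_{t,y}$. By \eqref{eq:flux}, the form $\Phi^*(\iota_B\vol)=\beta_t$ is closed, so $\dv B=0$. From $\cF_3=0$ we obtain
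\begin{equation}\label{eq:newcurl}
(\curl B)\circ\Phi=(\alpha_t+\gamma/m_t)\,b .
\end{equation}
Hence $B$ is force-free.

Let $Z^c$ be obtained from $Z$ by the substitution $a\mapsto a+c$. The functions $E_i$ enter the first three components of $\cF$ only through the terms $\lambda_i\mu_i$, which vanish here. Therefore
\[
\cF(t,c,Z^c)=(0,0,0,y(c)),\qquad y_i(c)\doteq\int_MU(a,\tau)\cdot E_i(a-c,\tau)\,da\wedge d\tau .
\]
The function $y(c)$ is smooth with $y(0)=y$, and $\|Z^c\|_\cX=\|Z\|_\cX<\delta$. Uniqueness in \eqref{eq:IFT} gives $Z^c=\Gamma(t,c,y(c))$ for small $c$. So $c\mapsto Z^c$ is smooth with values in $\cX$. This means that $\gamma\in H^\infty(\Sigma)$ and that all horizontal derivatives of $U$ and $v$ lie in $H^s$.

For the vertical derivatives, \eqref{eq:newcurl} and $\dv B=0$ express $\pp_zB$ in terms of $B$, its horizontal derivatives and $\alpha_t+\gamma/m_t$. The horizontal derivative of $B$, composed with $\Phi$, is $\pp_ab\,(\pp_aX)^{-1}$. Together with $\pp_\tau X=L_tb_\perp/b_z$, this gives an equation
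\[
\pp_\tau(U,v)=P(a,\tau;\gamma,v,\pp_aU,\pp_av).
\]
The function $P$ is smooth, does not depend on $(a,\tau)$ for $a\notin K$, and vanishes when its last four arguments do. If $j\geq s$ and all horizontal derivatives of $(U,v)$ lie in $H^j$, the same holds for the right-hand side. They then lie in $H^{j+1}$. By induction $U,v\in H^\infty$, and so $B$ is a line-tied field.

Finally, $\Psi\doteq\Phi\circ\Phi_t^{-1}=\mathrm{id}+(U\circ\Phi_t^{-1},0)$ satisfies $\Psi^*(\iota_B\vol)=\iota_{B_t}\vol$. By our choice of $\delta$, multiplying $U$ by a factor in $[0,1]$ gives an isotopy from $\Psi$ to the identity through diffeomorphisms that fix the plates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
The preliminary assertions were checked after Definition \ref{def:constrained} and at the start of this subsection. Item \ref{it:critical} follows from Propositions \ref{prop:gradient} and \ref{prop:smooth}.

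For item \ref{it:hessian}, we have $\nabla w_t(0)=\lambda(t,0)=0$. If $B_t$ is stable, the minimum in Proposition \ref{prop:gradient} is positive for $\dot y\neq0$. If $\cH_t(A,A)<0$, that minimum is negative for $\dot y=\ell(A)$.

For item \ref{it:bifurcation}, choose any $r\in(0,\rho]$ such that $\|B_{t,y}-B_t\|_{C^k}<\varepsilon$ for all $t\in I$ and $|y|\leq r$. Let $S$ be the set of $t$ for which $w_t$ has a critical point with $0<|y|\leq r$. By item \ref{it:critical}, it suffices to prove the assertion for $S$. Suppose that $t_*\notin S$. By item \ref{it:hessian}, the origin is a local minimum of $w_t$ for $t<t_*$ and is not one for $t>t_*$. We apply Lemma \ref{lem:critical}. If the origin is a local minimum of $w_{t_*}$, then every $t>t_*$ close to $t_*$ belongs to $S$. If it is not, then every $t<t_*$ close to $t_*$ belongs to $S$.
\end{proof}

\subsection{Flux tubes: non-uniqueness}\label{sec:tube-nonunique}

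\begin{proof}[Proof of Theorem \ref{thm:tubes}]
Item \ref{it:threshold} is Proposition \ref{prop:threshold}. Item \ref{it:nonunique} is Theorem \ref{thm:reduction}\ref{it:bifurcation} for the family of Section \ref{sec:tube-setup}, with $I=[L_*/2,2L_*]$ and $t_*=L_*$.

Now let $\Sigma=\R^2$. We claim that, for $r$ small enough, no critical point $y$ of any $w_t$ with $0<|y|\leq r$ gives an axisymmetric field. Otherwise there are such critical points $(t_n,y_n)$ with $y_n\to0$. We may assume that $t_n\to t$ and $y_n/|y_n|\to\dot y$. Then
\[
\frac{\Gamma(t_n,0,y_n)}{|y_n|}\longrightarrow D_y\Gamma(t,0,0)\,\dot y=(\dot U,\dot v,\dot\gamma,\dot\lambda)\qquad\text{in }\cX ,
\]
and $\dot\lambda=0$ because $\lambda(t_n,y_n)=0$. The field-line map of an axisymmetric field commutes with rotations. So the displacements of the fields $B_{t_n,y_n}$ commute with rotations, and therefore so does $\dot U$. The potential $A$ of $\dot U$ is then axisymmetric. By \eqref{eq:tangent}, it satisfies $\cH_t(A,A)=0$ and $\ell(A)=\dot y\neq0$. This contradicts Lemma \ref{lem:axisym}.

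Taking such an $r$ in the proof of Theorem \ref{thm:reduction}\ref{it:bifurcation}, we obtain fields $B'$ that are not axisymmetric. If $\Psi$ carries $B$ to $B'$ and $\mathcal R$ is a rotation about the axis, then $\mathcal R\Psi\mathcal R^{-1}$ carries $B$ to the force-free field $\mathcal R_*B'$. The rotations that fix $B'$ form a proper closed subgroup of the circle, which is finite. Hence the fields $\mathcal R_*B'$ form a continuum, as claimed in item \ref{it:continuum}.
\end{proof}

\appendix

\section{Isolated critical points in families}\label{app:critical}

The following is a special case of the homotopy invariance of the local type of an isolated critical point. We give a direct proof, in the spirit of \cite{Rab}.

\begin{lemma}\label{lem:critical}
Let $w_t(y)$ be smooth on $I\times\{y\in\R^N:|y|\leq r\}$, with $\nabla w_t(0)=0$ for all $t$. Let $S$ be the set of $t$ for which $w_t$ has a nonzero critical point, and let $t_*\notin S$. Then, for all $t\notin S$ sufficiently close to $t_*$, the origin is a local minimum of $w_t$ if and only if it is a local minimum of $w_{t_*}$.
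\end{lemma}

\begin{proof}
Normalize $w_t(0)=0$. Note that a local minimum which is an isolated critical point is strict.

Suppose that the origin is a local minimum of $w_{t_*}$. Then $w_{t_*}>0$ on some small sphere about the origin, and the same holds for $w_t$ with $t$ near $t_*$. The minimum of $w_t$ on the enclosed ball is attained at an interior critical point. If $t\notin S$, this point is the origin.

Suppose instead that the origin is not a local minimum of $w_{t_*}$. There is $c_1>0$ such that $|\nabla w_t|\geq c_1$ on the shell $r/2\leq|y|\leq r$, for all $t$ near $t_*$. Choose $y_*$ with $|y_*|<r/2$ and $w_{t_*}(y_*)<0$, so close to the origin that $w_{t_*}<c_1r/2$ on the segment $[0,y_*]$. Both inequalities persist for $t$ near $t_*$.

Take such a $t\notin S$, and assume that the origin is a local minimum of $w_t$. Follow the flow of $-\nabla w_t$ from the points of the segment. A trajectory that crosses the shell lowers $w_t$ by at least $c_1r/2$, so $w_t$ becomes negative along it before it leaves the ball. A trajectory that stays in the ball converges to the origin, which is the only critical point, and $w_t\geq0$ along it. The segment is thus the disjoint union of two sets: the points whose trajectories reach $\{w_t<0\}$, and those whose trajectories converge to the origin. The first is open and contains $y_*$. The second contains the origin, and it is open because a strict local minimum that is an isolated critical point attracts a neighbourhood of itself. This contradicts the connectedness of the segment.
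\end{proof}

\begin{thebibliography}{BFKK58}

\bibitem[Aly05]{Aly}
J.~J. Aly, \emph{A uniqueness result for a simple force-free magnetic field submitted to a topological constraint}, Astron. Astrophys. \textbf{429} (2005), 15--19.

\bibitem[BFKK58]{BFKK}
I.~B. Bernstein, E.~A. Frieman, M.~D. Kruskal and R.~M. Kulsrud, \emph{An energy principle for hydromagnetic stability problems}, Proc. Roy. Soc. London Ser. A \textbf{244} (1958), 17--40.

\bibitem[Bin72]{Bineau}
M.~Bineau, \emph{On the existence of force-free magnetic fields}, Comm. Pure Appl. Math. \textbf{25} (1972), 77--84.

\bibitem[EM70]{EM}
D.~G. Ebin and J.~Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. \textbf{92} (1970), 102--163.

\bibitem[EMP06]{EMP}
D.~G. Ebin, G.~Misio{\l}ek and S.~C. Preston, \emph{Singularities of the exponential map on the volume-preserving diffeomorphism group}, Geom. Funct. Anal. \textbf{16} (2006), 850--868.

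\bibitem[GR58]{GR}
H.~Grad and H.~Rubin, \emph{Hydromagnetic equilibria and force-free fields}, Proc. Second United Nations Conference on the Peaceful Uses of Atomic Energy, vol.~31, Geneva, 1958, 190--197.

\bibitem[HP79]{HP}
A.~W. Hood and E.~R. Priest, \emph{Kink instability of solar coronal loops as the cause of solar flares}, Solar Phys. \textbf{64} (1979), 303--321.

\bibitem[LS94]{LS}
D.~W. Longcope and H.~R. Strauss, \emph{The form of ideal current layers in line-tied magnetic fields}, Astrophys. J. \textbf{437} (1994), 851--859.

\bibitem[Mis96]{M96}
G.~Misio{\l}ek, \emph{Conjugate points in $\mathcal D_\mu(T^2)$}, Proc. Amer. Math. Soc. \textbf{124} (1996), 977--982.

\bibitem[Mis15]{M15}
G.~Misio{\l}ek, \emph{The exponential map near conjugate points in 2D hydrodynamics}, Arnold Math. J. \textbf{1} (2015), 243--251.

\bibitem[New60]{Newcomb}
W.~A. Newcomb, \emph{Hydromagnetic stability of a diffuse linear pinch}, Ann. Physics \textbf{10} (1960), 232--267.

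\bibitem[NB98]{NB}
C.~S. Ng and A.~Bhattacharjee, \emph{Nonequilibrium and current sheet formation in line-tied magnetic fields}, Phys. Plasmas \textbf{5} (1998), 4028--4040.

\bibitem[Par72]{Parker}
E.~N. Parker, \emph{Topological dissipation and the small-scale fields in turbulent gases}, Astrophys. J. \textbf{174} (1972), 499--510.

\bibitem[PH20]{PH}
D.~I. Pontin and G.~Hornig, \emph{The Parker problem: existence of smooth force-free fields and coronal heating}, Living Rev. Sol. Phys. \textbf{17} (2020), article 5.

\bibitem[Raa72]{Raadu}
M.~A. Raadu, \emph{Suppression of the kink instability for magnetic flux ropes in the chromosphere}, Solar Phys. \textbf{22} (1972), 425--433.

\bibitem[Rab77]{Rab}
P.~H. Rabinowitz, \emph{A bifurcation theorem for potential operators}, J. Funct. Anal. \textbf{25} (1977), 412--424.

\bibitem[RDR73]{RDR}
M.~N. Rosenbluth, R.~Y. Dagazian and P.~H. Rutherford, \emph{Nonlinear properties of the internal $m=1$ kink instability in the cylindrical tokamak}, Phys. Fluids \textbf{16} (1973), 1894--1902.

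\bibitem[vB85]{vB}
A.~A. van Ballegooijen, \emph{Electric currents in the solar corona and the existence of magnetostatic equilibrium}, Astrophys. J. \textbf{298} (1985), 421--430.

\end{thebibliography}

\end{document}
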